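\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\vS}{\mathbf{S}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
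\DeclareMathOperator{\Crit}{Crit}

\title{Non-Microstate Free Entropy under Polynomial Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charlesworth and Shlyakhtenko conjectured that non-degenerate polynomial maps preserve finiteness of non-microstate free entropy. The conjecture is disproved here for maps with two or more components. For a single polynomial, the conjectured finiteness of logarithmic energy is proved away from a finite set that depends only on the polynomial. The proofs rest on an approximate conjugate relation, whose error is integrable exactly when the entropy is finite. The same relation gives the optimal H\"older exponent $\frac{2}{3d}$ for polynomials of degree $d$ in variables of finite free Fisher information.
\end{abstract}

\maketitle

\section{Introduction}

Voiculescu's free Fisher information $\Phi^*$ and non-microstate free entropy $\chi^*$ from \cite{V1998} measure the regularity of a non-commutative distribution. One way to test this regularity is to examine polynomials in the variables. Shlyakhtenko and Skoufranis \cite{SS2015} proved that non-constant self-adjoint polynomials in free non-atomic variables have no atoms. Mai, Speicher, and Weber \cite{MSW2017} and Charlesworth and Shlyakhtenko \cite{CS2016} reached the same conclusion for every tuple of full free entropy dimension, and so for every tuple with $\chi^*>-\infty$.

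In \cite[Section 2.4]{CS2016}, Charlesworth and Shlyakhtenko conjectured that entropy itself is inherited. Let $\vX=(X_1,\ldots,X_n)$ be a self-adjoint tuple generating a tracial von Neumann algebra $M$, and let $\vZ=(Z_1,\ldots,Z_m)$ consist of self-adjoint polynomials in $\vX$. Call $\vZ$ \emph{non-degenerate} if the invariant $\Delta_M(\vZ)$ of Connes and Shlyakhtenko \cite{CS2005} takes its maximal value $m$. The conjecture states that
\begin{equation}\label{eq:conjecture}
\chi^*(\vX)>-\infty \text{ and } \vZ \text{ non-degenerate} \quad\Longrightarrow\quad \chi^*(\vZ)>-\infty .
\end{equation}
When $m=1$, this says that the law of a non-constant polynomial has finite logarithmic energy. The closest earlier result is due to Banna and Mai \cite{BM2020}. They proved the case $m=1$ under the stronger hypothesis $\Phi^*(\vX)<\infty$, by showing that a polynomial of degree $d$ then has a H\"older continuous distribution function with exponent $\frac{2}{3(2^d-1)}$. Under the hypothesis $\chi^*(\vX)>-\infty$, we know of no earlier spectral regularity beyond the absence of atoms. Matrix microstates cannot simply be substituted, since the inequality $\chi\le\chi^*$ of \cite{BCG2003} can be strict; see \cite{OpenAI2026} and \cite{J2026}.

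Our first theorem settles the conjecture in the negative.

\begin{maintheorem}\label{thm:A}
Implication \eqref{eq:conjecture} is false. It fails with $m=n$ for every $n\geq2$, and it fails with $m=3$ when $\vX$ is a free semicircular pair. In all of these examples $\vZ$ generates $M$.
\end{maintheorem}

Our second theorem shows that, for one polynomial, a failure could occur only at finitely many points.

\begin{maintheorem}\label{thm:B}
Let $P$ be a non-constant self-adjoint polynomial. There is a finite set $\Crit(P)\subseteq\bR$ with the following property. If $\chi^*(\vX)>-\infty$ and $\nu$ is the law of $P(\vX)$, then
\begin{enumerate}[(i)]
\item the restriction of $\nu$ to any compact set disjoint from $\Crit(P)$ has finite logarithmic energy, and
\item $\displaystyle\int_0^1\sup_{\lambda\in\bR}\nu([\lambda-\epsilon,\lambda+\epsilon])^2\,\frac{d\epsilon}{\epsilon}<\infty$.
\end{enumerate}
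In particular, $\nu$ charges no compact set of zero logarithmic capacity, and $\chi^*(P(\vX))>-\infty$ whenever the spectrum of $P(\vX)$ misses $\Crit(P)$.
\end{maintheorem}

Part (ii) is sharp. The inequality behind it also improves the exponent of Banna and Mai to $\frac{2}{3d}$, which is optimal for every $d$. We do not decide the case $m=1$ of \eqref{eq:conjecture} when the spectrum meets $\Crit(P)$.

Our treatment of a single polynomial resembles an idea used by Katsimpas and Skoufranis \cite{KS2021}, following \cite{S2000,NSS1999}: assemble the variables into a matrix, and study its conjugate relations with respect to a completely positive map. Here the map is read off from the coefficients of $P$, and we exploit the freedom to rescale it. As a tuple of finite entropy need not have conjugate variables, the relations hold only approximately.

Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:relations} proves the approximate conjugate relations. Section \ref{sec:small} uses them to bound small singular values, which gives Theorem \ref{thm:B}(ii) and the optimal H\"older exponent. Section \ref{sec:single} defines $\Crit(P)$ and completes the proof of Theorem \ref{thm:B}. Section \ref{sec:counter} proves Theorem \ref{thm:A}, and Section \ref{sec:other} records two further consequences.

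\section{Preliminaries}\label{sec:prelim}

Throughout, $(M,\tau)$ is a von Neumann algebra with a faithful normal tracial state, and $\vX\in M^n$ is a tuple of self-adjoint operators. We apply $\tau$ entrywise to matrices over $M$. Polynomials belong to $\bC\langle x_1,\ldots,x_n\rangle$, and $\partial_j$ is the derivation with $\partial_jx_i=\delta_{i,j}1\otimes1$.

\subsection*{Conjugate Variables and Entropy}

Vectors $\xi_1,\ldots,\xi_n\in L_2(W^*(\vX))$ are \emph{conjugate variables} for $\vX$ if $\tau(\xi_jf(\vX))=(\tau\otimes\tau)(\partial_jf(\vX))$ for all $j$ and all polynomials $f$. One sets $\Phi^*(\vX)=\sum_j\|\xi_j\|_2^2$ if they exist and $\Phi^*(\vX)=\infty$ otherwise. Let $\vS$ be a standard free semicircular $n$-tuple, free from $M$, and write
\[
\Phi_t=\Phi^*(\vX+\sqrt t\,\vS).
\]
We use the following facts from \cite{V1998}. The function $\Phi_t$ is decreasing on $[0,\infty)$ and satisfies $\Phi_t\le n/t$. From the integral defining $\chi^*$,
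\begin{equation}\label{eq:finite}
\chi^*(\vX)>-\infty\quad\Longleftrightarrow\quad\int_0^1\Phi_t\,dt<\infty .
\end{equation}
The entropy $\chi^*$ is additive on free families. A single variable with law $\nu$ has finite entropy exactly when $\nu$ has finite logarithmic energy, that is, when
\begin{equation}\label{eq:energy}
\int_0^1(\nu\otimes\nu)\{(s,s'):|s-s'|<\epsilon\}\,\frac{d\epsilon}{\epsilon}<\infty .
\end{equation}

Suppose that $\Phi^*(\vX)<\infty$. Then $f(\vX)$ has trivial kernel for every non-zero polynomial $f$, by \cite{MSW2017,CS2016}. Moreover, put $D_j=(\tau\otimes\id)\partial_j$ and $D_j'=(\id\otimes\tau)\partial_j$. Dabrowski's inequality \cite{D2010}, in the form recalled in \cite[Section 2.3]{BM2020}, states that
\begin{equation}\label{eq:Dabrowski}
\|D_jf\|_2\le2\|\xi_j\|_2\|f\|\qquad\text{and}\qquad\|D'_jf\|_2\le2\|\xi_j\|_2\|f\|
\end{equation}
for all $f\in\bC\langle\vX\rangle$. Each of these two bounds follows from the other by taking adjoints.

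\subsection*{Cycles}

Let $\U$ be the algebra of operators affiliated with $M$, let $\U\otimes\U^{\op}$ be the algebraic tensor product, and put $\nabla a=a\otimes1-1\otimes a$. A \emph{cycle} for $\vZ\in M^m$ is a tuple $(T_1,\ldots,T_m)$ in $\U\otimes\U^{\op}$ with $\sum_jT_j\nabla Z_j=0$.

Identify $\xi\otimes\zeta\in L_2(M)\otimes L_2(M)$ with the rank one operator $a\mapsto\tau(\zeta a)\xi$. Then $T\nabla Z$ is the commutator $[JZJ,T]$. By definition \cite{CS2005,CS2016}, $m-\Delta_M(\vZ)$ is the von Neumann dimension of the closure of the space of cycles of this finite rank form. Any cycle can be brought into $(M\otimes M^{\op})^m$ by left multiplication with an invertible element of $\U\otimes\U^{\op}$. Indeed, if the tensors $\xi_k\otimes\zeta_k$ occur in it, use $(1+\sum_k\xi_k\xi_k^*)^{-1}\otimes(1+\sum_k\zeta_k^*\zeta_k)^{-1}$. Hence $\vZ$ is non-degenerate exactly when its only cycle is zero.

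If $\vX$ generates $M$ and $\chi^*(\vX)>-\infty$, then $\vX$ has no non-zero cycles \cite{CS2005,CS2016}. Since $\nabla P(\vX)=\sum_i\partial_iP(\vX)\nabla X_i$, the cycles of $\vZ=(P_1(\vX),\ldots,P_m(\vX))$ are then the solutions of
\begin{equation}\label{eq:Jacobian}
\sum_jT_j\,\partial_iP_j(\vX)=0\qquad(1\le i\le n).
\end{equation}
Finally, Mai, Speicher, and Yin \cite{MSY2023} proved that if $\vX$ has no non-zero cycles, then $x_i\mapsto X_i$ extends to an embedding of the free field into $\U$.

\section{Approximate Conjugate Relations}\label{sec:relations}

This section transfers the conjugate relations of $\vX+\sqrt t\,\vS$ back to $\vX$. The first proposition is a quantitative form of the theorem in \cite{CS2005} that full entropy dimension excludes cycles. Its error is linear in $t\Phi_t$, so by \eqref{eq:finite} the error is integrable against $dt/t$ near $0$ when the entropy is finite.

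\begin{proposition}\label{prop:forms}
For every $t>0$ there are bilinear forms $\beta_1,\ldots,\beta_n$ on $M\times M$ such that
\begin{equation}\label{eq:beta}
|\beta_j(a,b)|\le3\sqrt{\Phi_t}\,\min\{\|a\|\|b\|_2,\ \|a\|_2\|b\|\},
\end{equation}
and such that the forms
\[
\E_{i,j}(a,b)=\beta_j(aX_i,b)-\beta_j(a,X_ib)-\delta_{i,j}\tau(a)\tau(b)
\]
satisfy
\begin{equation}\label{eq:error}
|\E_{i,j}(a,b)|\le15\,t\Phi_t\,\|a\|\|b\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $\vY=\vX+\sqrt t\,\vS$, let $N=W^*(\vY)$, and let $E$ be the conditional expectation onto $N$. In this proof $\xi_j$, $D_j$, and $D_j'$ refer to $\vY$, so $\|\xi_j\|_2\le\sqrt{\Phi_t}$. The operator $S_j$ is its own conjugate variable relative to the algebra generated by $M$ and the other $S_i$. Therefore
\begin{equation}\label{eq:Stein}
\tau(fbS_j)=\sqrt t\,\tau(D_j(f)b)\qquad(f\in\bC\langle\vY\rangle,\ b\in M).
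\end{equation}

For $f,g\in\bC\langle\vY\rangle$, the Leibniz rule gives $\tau(\xi_jfg)=\tau(D_j(f)g)+\tau(fD_j'(g))$. With \eqref{eq:Dabrowski}, this yields $|\tau(D_j(f)g)|\le3\sqrt{\Phi_t}\|f\|_2\|g\|$. By Kaplansky's density theorem, the same bound holds for all $g\in N$. Taking $g=E(b)$ and using \eqref{eq:Stein}, we obtain the first of the bounds
\begin{equation}\label{eq:projection}
\|E(bS_j)\|_2\le3\sqrt{t\Phi_t}\,\|b\|,\qquad\|E(S_jb)\|_2\le3\sqrt{t\Phi_t}\,\|b\|\qquad(b\in M).
\end{equation}
The second follows by taking adjoints.

Define $\beta_j(a,b)=t^{-1/2}\tau(E(a)bS_j)$. By \eqref{eq:projection}, $|\beta_j(a,b)|\le3\sqrt{\Phi_t}\|a\|_2\|b\|$. By \eqref{eq:Stein} and \eqref{eq:Dabrowski}, we have $t^{-1/2}|\tau(fbS_j)|\le2\sqrt{\Phi_t}\|f\|\|b\|_2$ for polynomials $f$, and hence for all $f\in N$. This proves \eqref{eq:beta}.

Next, $D_j(fY_i)=D_j(f)Y_i+\delta_{i,j}\tau(f)1$. Two applications of \eqref{eq:Stein} therefore give
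\[
t^{-1/2}\tau(fY_ibS_j)-t^{-1/2}\tau(fX_ibS_j)-\delta_{i,j}\tau(f)\tau(b)=\sqrt t\,\tau(D_j(f)E(S_ib)).
\]
By \eqref{eq:Dabrowski} and \eqref{eq:projection}, the left side has modulus at most $6t\Phi_t\|f\|\|b\|$. This bound again extends to all $f\in N$, and we apply it to $f=E(a)$. Finally, $E(aX_i)=E(a)Y_i-\sqrt t\,E(aS_i)$, so
\[
\left|\beta_j(aX_i,b)-t^{-1/2}\tau(E(a)Y_ibS_j)\right|=|\tau(E(aS_i)E(bS_j))|\le9t\Phi_t\|a\|\|b\|.
\]
Adding the two estimates proves \eqref{eq:error}.
\end{proof}

We now pass to matrices. Fix $d\geq1$. Let $\W$ be the set of words of length at most $d-1$, including the empty word $1$, and let $r=|\W|$. Let $\vu$ be the column $(w)_{w\in\W}$, so that $\vu^*$ is the row of reversed words. We use the same letters for polynomials and for their values at $\vX$.

\begin{definition}
Let $P=\sum_wc(w)w$ have degree at most $d$. Its \emph{coefficient matrices} $A_1,\ldots,A_n\in M_r(\bC)$ are given by $(A_j)_{v,w}=c(v^*x_jw)$. Its \emph{covariance} is the completely positive map $\eta(G)=\sum_jA_jGA_j^*$.
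\end{definition}

\begin{proposition}\label{prop:matrix}
For all $a,b\in M$ and all $j$,
\begin{equation}\label{eq:matrix}
\beta_j(aP,b)-\beta_j(a,Pb)=\tau(a\vu^*)\,A_j\,\tau(\vu b)+\sum_{i=1}^n\sum_{v,w\in\W}(A_i)_{v,w}\,\E_{i,j}\big((a\vu^*)_v,(\vu b)_w\big).
\end{equation}
For any $g,h\in GL_r(\bC)$, the identity remains true when $\vu^*$, $A_i$, and $\vu$ are replaced by $\vu^*h^*$, $(h^*)^{-1}A_ig^{-1}$, and $g\vu$ respectively.
\end{proposition}

\begin{proof}
If $P$ is a word, the left side is the telescoping sum of $\beta_j(av^*X_i,wb)-\beta_j(av^*,X_iwb)$ over all factorizations $P=v^*x_iw$. This gives \eqref{eq:matrix} for words, and linearity gives it in general. The last assertion follows from bilinearity.
\end{proof}

\begin{remark}
If $P$ is self-adjoint, then so are the $A_j$. If also $\Phi^*(\vX)<\infty$, then $\sum_jA_j\otimes\xi_j$ satisfies the conjugate variable relations for $\sum_jA_j\otimes X_j$ with respect to $\eta$, in the sense of \cite{S2000,KS2021}. Proposition \ref{prop:matrix} is our substitute for those relations when the $\xi_j$ do not exist.
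\end{remark}

\section{Small Singular Values}\label{sec:small}

In this section we bound the trace of a projection on which $P(\vX)$ is small. As in \cite{MSW2017,CS2016,BM2020}, the degree of $P$ is lowered one step at a time. The new difficulty is that the error in \eqref{eq:matrix} can exceed the main term when the entries of $\vu p$ are nearly linearly dependent. We remove it by choosing $g$ and $h$ well. The next lemma is an operator version of the normalization of Tyler \cite{T1987} and Forster \cite{F2002}.

\begin{lemma}\label{lem:scaling}
Let $p\in M$ be a projection of trace $\theta>0$. Let $\zeta\in M_{r,1}(M)$ be such that every non-trivial linear combination of its entries has right support $p$. Then there is a $g\in GL_r(\bC)$ such that, with $y=(1+\zeta^*g^*g\zeta)^{-1/2}$, the contraction $V=g\zeta y$ satisfies
\[
\tau(VV^*)=\frac{\theta}{4r}I_r .
\]
Moreover, there is a projection $p'\le p$ with $\tau(p')\geq\theta/2$ and $\|g\zeta p'\|\le1$.
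\end{lemma}

\begin{proof}
For positive definite $\Gamma\in M_r(\bC)$, let
\[
F(\Gamma)=\tau(\log(1+\zeta^*\Gamma\zeta))-\frac{\theta}{4r}\log\det\Gamma .
\]
By compactness of the unit sphere, there is a $\kappa>0$ such that $\tau(1_{(\kappa,\infty)}(|\alpha\zeta|))\geq\theta/2$ for every unit row vector $\alpha\in\bC^r$. Let $\lambda_+$ and $\lambda_-$ be the largest and smallest eigenvalues of $\Gamma$. Then $\Gamma\geq\lambda_+\alpha^*\alpha$ for some such $\alpha$, so
\[
F(\Gamma)\geq\frac\theta2\log(1+\kappa^2\lambda_+)-\frac\theta4\log\lambda_++\frac{\theta}{4r}\log\frac{\lambda_+}{\lambda_-}.
\]
Thus the sublevel sets of $F$ are compact, and $F$ attains its minimum at some $\Gamma=g^*g$. Differentiating in the direction $g^*Kg$ gives $\tau(V^*KV)=\frac{\theta}{4r}\Tr(K)$ for every self-adjoint $K\in M_r(\bC)$. This is the first assertion.

The operator $z=\zeta^*g^*g\zeta$ is supported in $p$, and $\tau(z(1+z)^{-1})=\tau(V^*V)=\theta/4$. Hence $\tau(1_{(1,\infty)}(z))\le\theta/2$, and we may take $p'=p-1_{(1,\infty)}(z)$.
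\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $\Phi^*(\vX)<\infty$, and put $C_0=480nr^4$. Let $P$ have degree $k$ with $1\le k\le d$. Let $p$ be a projection of trace $\theta>0$ with $\|Pp\|\le\epsilon$, and let $t>0$ satisfy $C_0t\Phi_t\le\theta^2$. Then for each $j$ there are a polynomial $Q$ of degree at most $k-1$ and a projection $p'$ with $\tau(p')\geq\theta/2$ such that
\[
\|Qp'\|\le C_0\,\epsilon\,\sqrt{\Phi_t}\,\theta^{-3/2},
\]
and such that, for each word $w$ of length $k-1$, the coefficient of $w$ in $Q$ equals the coefficient of $x_jw$ in $P$.
\end{lemma}

\begin{proof}
Write $P=U|P|$ with $U\in M$ unitary and put $q=UpU^*$. Then $\tau(q)=\theta$ and $\|qP\|\le\epsilon$. Non-zero polynomials in $\vX$ have trivial kernel, so Lemma \ref{lem:scaling} applies to both $\vu p$ and $\vu q$. Denote the resulting data by $(g,y,V,p')$ and $(h,y',V',q')$ respectively. Put $A_i'=(h^*)^{-1}A_ig^{-1}$, and let $\Lambda$ be the largest modulus of an entry of $A'_1,\ldots,A'_n$.

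Given $v,w\in\W$, consider the contractions $a=V'_vy'q$ and $b=pyV_w^*$. Then
\[
a\vu^*h^*=V'_v(V')^*\qquad\text{and}\qquad g\vu b=VV_w^* .
\]
The entries of this row and this column are contractions. Their traces are $\frac{\theta}{4r}$ times the coordinate vectors indexed by $v$ and $w$. Moreover, $\|aP\|_2\le\epsilon\sqrt\theta$ and $\|Pb\|_2\le\epsilon\sqrt\theta$. Hence Propositions \ref{prop:forms} and \ref{prop:matrix} give, for every $i$,
\[
\Big(\frac{\theta}{4r}\Big)^2|(A_i')_{v,w}|\le6\epsilon\sqrt{\theta\Phi_t}+15nr^2\,t\Phi_t\,\Lambda .
\]
Take the maximum over $i$, $v$, and $w$. By the assumption on $t$, the last term is then at most half of the left side. Therefore $\Lambda\le192r^2\epsilon\sqrt{\Phi_t}\,\theta^{-3/2}$.

Let $\alpha=\tau(q')^{-1}\tau(q'\vu^*)$, a scalar row, and define $Q=\alpha A_j\vu$. As $\alpha_1=1$ and $P$ has degree $k$, the polynomial $Q$ has degree at most $k-1$ and has the stated coefficients. Since $\|q'\vu^*h^*\|\le1$, the entries of $\alpha h^*$ have modulus at most $1$. Thus $Qp'=(\alpha h^*)A_j'(g\vu p')$ has norm at most $r^2\Lambda$.
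\end{proof}

\begin{theorem}\label{thm:small}
There is a constant $C$, depending only on $n$ and $d$, with the following property. Let $P$ have degree $d$, and suppose that some word of length $d$ has a coefficient of modulus at least $1$ in $P$. Then for every tuple $\vX$ and all $\epsilon,t>0$,
\[
\tau\big(1_{[0,\epsilon]}(|P(\vX)|)\big)\le C\max\left\{(t\Phi_t)^{1/2},\ \big(\epsilon^{2/d}\Phi_t\big)^{1/3}\right\}.
\]
\end{theorem}

\begin{proof}
First suppose that $\Phi^*(\vX)<\infty$, and let $\theta$ denote the left side. We may assume that $\theta^2>4^dC_0t\Phi_t$. Let $x_{j_1}\cdots x_{j_d}$ be the word in the hypothesis. Starting from $p=1_{[0,\epsilon]}(|P|)$, apply Lemma \ref{lem:step} successively with $j=j_1,\ldots,j_d$. Every projection obtained has trace at least $2^{-d}\theta$, and the final polynomial is a constant of modulus at least $1$. Therefore
\[
1\le\epsilon\left(C_0\sqrt{\Phi_t}\,(2^{-d}\theta)^{-3/2}\right)^d,
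\]
which is the required bound.

In general, let $\vX^s=\vX+\sqrt s\,\vS'$, where $\vS'$ is a further free semicircular tuple. Then $\Phi^*(\vX^s)<\infty$, and passing from $\vX$ to $\vX^s$ replaces $\Phi_t$ by $\Phi_{s+t}\le\Phi_t$. Given $\epsilon'>\epsilon$, we have $\|P(\vX^s)-P(\vX)\|<\epsilon'-\epsilon$ for small $s$. For such $s$,
\[
\tau\big(1_{[0,\epsilon]}(|P(\vX)|)\big)\le\tau\big(1_{[0,\epsilon']}(|P(\vX^s)|)\big).
\]
Apply the first case to $\vX^s$ and let $\epsilon'$ decrease to $\epsilon$.
\end{proof}

The constant does not depend on the lower order coefficients, so the theorem applies uniformly to the polynomials $P-\lambda$. For self-adjoint $P$, with $\nu$ the law of $P(\vX)$, write
\[
\omega(\epsilon)=\sup_{\lambda\in\bR}\nu([\lambda-\epsilon,\lambda+\epsilon]).
\]

\begin{corollary}\label{cor:modulus}
Let $P$ be self-adjoint of degree $d\geq1$.
\begin{enumerate}[(i)]
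\item If $\Phi^*(\vX)<\infty$, then $\omega(\epsilon)\le C_P\,\Phi^*(\vX)^{1/3}\epsilon^{2/(3d)}$, where $C_P$ depends only on $P$.
\item If $\chi^*(\vX)>-\infty$, then $\int_0^1\omega(\epsilon)^2\,d\epsilon/\epsilon<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:small} to a fixed multiple of $P-\lambda$. For (i), use $\Phi_t\le\Phi^*(\vX)$ and let $t\to0$. For (ii), take $t=\epsilon^{1/d}$. Since $t^2\Phi_t\le nt$, we obtain
\begin{equation}\label{eq:omega}
\omega(\epsilon)\le C_P\big((t\Phi_t)^{1/2}+t^{1/3}\big).
\end{equation}
As $d\epsilon/\epsilon=d\cdot dt/t$, the claim follows from \eqref{eq:finite}.
\end{proof}

\begin{example}\label{exam:sharp}
Both parts of Corollary \ref{cor:modulus} are sharp, already for $n=1$. Further variables can be added as free semicirculars.

For (i), we follow the example given for $d=1$ in \cite{BM2020}. Let $X_1$ have density $(1-\gamma)s^{-\gamma}$ on $(0,1]$, with $0<\gamma<\frac13$. This density lies in $L_3$, so $\Phi^*(X_1)<\infty$. The law of $X_1^d$ gives mass $\epsilon^{(1-\gamma)/d}$ to $[0,\epsilon]$, so no exponent larger than $\frac2{3d}$ is possible.

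For (ii), let $F$ be any concave distribution function on $[0,1]$ with $F(0)=0$ and $\int_0^1F(\epsilon)^2\,d\epsilon/\epsilon<\infty$. Its density at $s$ is at most $1/s$. Two points at distance less than $\epsilon\le1$ are either both at most $2\sqrt\epsilon$ or both at least $\sqrt\epsilon$. Thus the measure in \eqref{eq:energy} is at most $F(2\sqrt\epsilon)^2+2\sqrt\epsilon$. Hence a variable with distribution function $F$ has finite entropy, and it satisfies $\omega\geq F$.
\end{example}

\section{The Entropy of a Single Polynomial}\label{sec:single}

Finite energy requires a bound on the sum of the squared masses of many short intervals, and not merely on the largest mass. In this section we obtain such a bound wherever the covariance $\eta$ is non-degenerate on approximate eigenvectors. Throughout, $P$ is self-adjoint of degree $d\geq1$.

For a state $\varphi$ on a unital C$^*$-algebra generated by a self-adjoint $n$-tuple, let $G_\varphi=[\varphi(w^*v)]_{v,w\in\W}$. This is a positive semidefinite matrix.

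\begin{definition}
A real number $\lambda$ is a \emph{critical value} of $P$ if there are a bounded self-adjoint $n$-tuple and a state $\varphi$ on the unital C$^*$-algebra it generates such that
\[
\varphi((P-\lambda)^2)=0\qquad\text{and}\qquad\Tr(\eta(G_\varphi)G_\varphi)=0.
\]
The set of critical values is denoted $\Crit(P)$.
\end{definition}

The second condition says that $G_\varphi A_jG_\varphi=0$ for all $j$. Conditions of this kind appear in the study of kernels of linear pencils in \cite{MSY2023}. For a character, it says that the ordinary gradient of $P$ vanishes.

\begin{example}
Let $P=x_1+Q(x_2,\ldots,x_n)$ with $Q$ any self-adjoint polynomial. Then $A_1$ is the matrix unit at the empty word, so $(G_\varphi A_1G_\varphi)_{1,1}=1$ for every state. Hence $\Crit(P)$ is empty.
\end{example}

\begin{proposition}\label{prop:Sard}
The set $\Crit(P)$ is finite.
\end{proposition}

\begin{proof}
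Define a self-adjoint matrix $A_0$ as follows. Put $(A_0)_{v,w}=-c(v^*w)$ when $v$ and $w$ are both non-empty, put $(A_0)_{1,1}=c(1)$, and let all other entries be zero. Let $e\in\bC^r$ be the coordinate vector of the empty word, let $B=ee^*$, and set
\[
L_\lambda=A_0-\lambda B+\sum_{j=1}^nA_j\otimes x_j .
\]
Entry $v$ of $(\sum_jA_j\otimes x_j)\vu$ is $\sum_{w\ne1}c(v^*w)w$. It follows that
\begin{equation}\label{eq:linearization}
L_\lambda\vu=e\otimes(P-\lambda).
\end{equation}

Consider the real algebraic set
\[
\mathcal Z=\{(\lambda,R)\in\bR\times M_r(\bC)\ :\ R^*(A_0-\lambda B)R=0\text{ and }R^*A_jR=0\text{ for }1\le j\le n\}.
\]
It is a finite union of smooth semialgebraic manifolds. By the semialgebraic Sard theorem, the coordinate function $\lambda$ has only finitely many critical values on each of them; see \cite[Sections 2.9 and 9.6]{BCR1998}. Let $\mathcal F$ be the finite set of all these values. We claim that $\Crit(P)\subseteq\mathcal F$.

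Let $\lambda\in\Crit(P)$, with corresponding state $\varphi$ and GNS vector $\Omega\in H$, and put $\psi=\vu\Omega\in\bC^r\otimes H$. By \eqref{eq:linearization}, $L_\lambda\psi=0$. For $K\in M_r(\bC)$, we have $\|(K\otimes1)\psi\|^2=\Tr(KG_\varphi K^*)$. Thus $(K\otimes1)\psi=0$ exactly when $K$ vanishes on the range of $G_\varphi$. Let $R$ be the projection onto this range. Then $R\psi=\psi$, and $RA_jR=0$ for $j\geq1$. Consequently $R(A_0-\lambda B)R\psi=RL_\lambda\psi=0$, which forces $R(A_0-\lambda B)R=0$. So $(\lambda,R)\in\mathcal Z$.

Suppose that $\lambda\notin\mathcal F$. Then $\mathcal Z$ contains a smooth curve through $(\lambda,R)$ with velocity $(1,\dot R)$ for some $\dot R$. Differentiating the equations of $\mathcal Z$ along this curve gives
\[
\dot R^*L_\lambda R+RL_\lambda\dot R=RBR\otimes1.
\]
Evaluate both sides as quadratic forms at $\psi$. The left side gives $0$, because $L_\lambda$ is self-adjoint and $L_\lambda R\psi=0$. The right side gives $\|\Omega\|^2=1$. This contradiction proves the claim.
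\end{proof}

\begin{proposition}\label{prop:sum}
Let $\nu$ be the law of $P(\vX)$ and let $K\subseteq\bR$ be a compact set disjoint from $\Crit(P)$. There are $C,\epsilon_0>0$ such that, for all $t>0$, all $0<\epsilon\le\epsilon_0$, and every finite family of disjoint intervals $I$ of length at most $\epsilon$ that meet $K$,
\[
\sum_I\nu(I)^2\le C\big(t\Phi_t+\epsilon\sqrt{\Phi_t}\big).
\]
\end{proposition}

\begin{proof}
There are $c_0,\epsilon_0>0$ such that
\begin{equation}\label{eq:gap}
\sum_{j=1}^n\sum_{v,w\in\W}|(G_\varphi A_jG_\varphi)_{v,w}|\geq c_0
\end{equation}
whenever $\varphi$ is a state on $C^*(1,\vX)$ with $\varphi((P-\lambda)^2)\le\epsilon_0^2$ for some $\lambda\in K$. Otherwise, weak$^*$ compactness of the state space would produce a critical value in $K$.

Discard the intervals with $\nu(I)=0$. For the others, choose $\lambda_I\in I\cap K$ and let $p_I=1_I(P(\vX))$, so that $\|(P-\lambda_I)p_I\|\le\epsilon$. The state $\tau(\,\cdot\,p_I)/\nu(I)$ then satisfies \eqref{eq:gap}, and its matrix is $G_I=\tau(\vu p_I\vu^*)/\nu(I)$.

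Fix $j$, $v$, and $w$. The polynomial $P-\lambda_I$ has the same coefficient matrices as $P$. Apply \eqref{eq:matrix} to it with $a=\sigma_Ivp_I$ and $b=p_Iw^*$, where $\sigma_I$ is a unimodular scalar. For a suitable $\sigma_I$, the main term equals $\nu(I)^2|(G_IA_jG_I)_{v,w}|$. Now sum over $I$. Each remaining term has the form $\sum_I\mathcal B(a_I,b_I)$, where $\mathcal B$ is $\beta_j$ or one of the $\E_{i,j}$. With independent uniform signs $\varepsilon_I$,
\[
\sum_I\mathcal B(a_I,b_I)=\mathbb E\,\mathcal B\Big(\sum_I\varepsilon_Ia_I,\ \sum_I\varepsilon_Ib_I\Big).
\]
Each argument on the right is obtained by multiplying one of
\[
\sum_I\varepsilon'_Ip_I\qquad\text{or}\qquad\sum_I\varepsilon'_I(P-\lambda_I)p_I\qquad(|\varepsilon'_I|=1)
\]
on the left and right by fixed words. As the $p_I$ are orthogonal, these two sums have norm at most $1$ and $\epsilon$ respectively. The second occurs once in each of the two terms involving $\beta_j$. Hence \eqref{eq:beta} and \eqref{eq:error} give
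\[
\sum_I\nu(I)^2|(G_IA_jG_I)_{v,w}|\le C'\big(t\Phi_t+\epsilon\sqrt{\Phi_t}\big),
\]
where $C'$ depends only on $P$ and $\max_i\|X_i\|$. Summing over $j$, $v$, and $w$ and using \eqref{eq:gap} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The set $\Crit(P)$ is finite by Proposition \ref{prop:Sard}, and part (ii) is Corollary \ref{cor:modulus}(ii).

For (i), let $K$ be compact and disjoint from $\Crit(P)$. Partition $\bR$ into intervals of length $\epsilon\le\epsilon_0$, and keep those that meet $K$. Points at distance less than $\epsilon$ lie in equal or adjacent intervals. So Proposition \ref{prop:sum} with $t=\epsilon$ gives
\[
(\nu|_K\otimes\nu|_K)\{|s-s'|<\epsilon\}\le3\sum_I\nu(I)^2\le3C\big(\epsilon\Phi_\epsilon+\sqrt{n\epsilon}\big).
\]
By \eqref{eq:finite}, the right side is integrable against $d\epsilon/\epsilon$ near $0$. This proves (i).

If the spectrum of $P(\vX)$ misses $\Crit(P)$, take $K$ to be the spectrum. Finally, $\nu$ has no atoms by (ii). Hence any compact set of positive measure has a compact subset of positive measure that misses $\Crit(P)$. That subset carries a non-zero measure of finite energy, so it has positive capacity.
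\end{proof}

\section{Counterexamples to the Conjecture}\label{sec:counter}

The following two propositions together prove Theorem \ref{thm:A}. In this section, $\Phi_t$ and the forms $\beta_j$ are those associated with the image tuple $\vZ$.

The first example is suggested by the change of variables formula for microstate entropy \cite{V1994}. Replacing $X_2$ by $X_1X_2X_1$ should change the entropy by $2\tau(\log|X_1|)$. By Example \ref{exam:sharp}, this can be $-\infty$ even though $X_1$ has finite entropy.

\begin{proposition}
Let $n\geq2$ and let $X_1,\ldots,X_n$ be free. Suppose that $X_2,\ldots,X_n$ are standard semicircular and that $X_1$ has distribution function $F(s)=2/\log(e^2/s)$ on $(0,1]$. Put
\[
\vZ=(X_1,\ X_1X_2X_1,\ X_3,\ \ldots,\ X_n).
\]
Then $\chi^*(\vX)>-\infty$, the tuple $\vZ$ is non-degenerate and generates $M=W^*(\vX)$, and $\chi^*(\vZ)=-\infty$.
\end{proposition}

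\begin{proof}
The function $F$ is concave and $\int_0^1F(s)^2\,ds/s<\infty$. So $\chi^*(\vX)>-\infty$ by Example \ref{exam:sharp} and free additivity.

The operator $X_1$ is invertible in $\U$, and $X_2=Z_1^{-1}Z_2Z_1^{-1}$. Hence $\vZ$ generates $M$. Equation \eqref{eq:Jacobian} with $i=2$ reads $T_2(X_1\otimes X_1)=0$, so $T_2=0$. The other equations then give $T_j=0$ for all $j$. Thus $\vZ$ is non-degenerate.

Let $0<t\le1$, let $p=1_{[0,t]}(X_1)$, and let $b=X_2X_1$. Then $Z_1b=Z_2$ and $\|b\|\le2$. By \eqref{eq:error},
\[
|\beta_2(pZ_2,1)-\beta_2(p,Z_2)-\tau(p)|\le15t\Phi_t\qquad\text{and}\qquad|\beta_2(pZ_1,b)-\beta_2(p,Z_2)|\le30t\Phi_t .
\]
Since $\|pZ_1\|\le t$ and $\|pZ_2\|\le2t$, these two bounds and \eqref{eq:beta} give
\[
F(t)=\tau(p)\le45t\Phi_t+12t\sqrt{\Phi_t}\le45t\Phi_t+12\sqrt{nt}.
\]
As $\int_0^1F(t)\,dt/t=\infty$, we conclude that $\int_0^1\Phi_t\,dt=\infty$. Hence $\chi^*(\vZ)=-\infty$.
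\end{proof}

The second example shows that no regularity assumption on $\vX$ that admits semicircular families can rescue the conjecture. It is modelled on the fact that $a^2$, $b$, and $aba$ freely generate a subgroup of index two in the free group on $a$ and $b$.

\begin{proposition}
Let $(X_1,X_2)$ be a standard free semicircular pair. Put $a=3+X_1$, $b=X_2$, and
\[
\vZ=(a^2,\ b,\ aba).
\]
Then $\vZ$ is non-degenerate and generates $M=W^*(\vX)$, and $\chi^*(\vZ)=-\infty$.
\end{proposition}

\begin{proof}
The spectrum of $a$ is $[1,5]$. So $a=Z_1^{1/2}$, and $\vZ$ generates $M$.

Let $(T_1,T_2,T_3)$ be a cycle for $\vZ$. Equations \eqref{eq:Jacobian} read
\begin{equation}\label{eq:two}
T_1(a\otimes1+1\otimes a)+T_3(ab\otimes1+1\otimes ba)=0\qquad\text{and}\qquad T_2+T_3(a\otimes a)=0.
\end{equation}
It suffices to show that the first equation forces $T_1=T_3=0$.

The pair $(a,b)$ has no non-zero cycles. By \cite{MSY2023}, it therefore generates a copy $\D\subseteq\U$ of the free field. Since $\U$ is free both as a left and as a right $\D$-module, $\U\otimes\U^{\op}$ is a free right module over $\D\otimes\D^{\op}$. Expanding in a basis, we may assume that $T_1,T_3\in\D\otimes\D^{\op}$.

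The free field has an automorphism $\sigma$ with $\sigma(a)=-a$ and $\sigma(b)=b$. Apply $\id\otimes\sigma$ to the first equation in \eqref{eq:two}, and write $T_j'=(\id\otimes\sigma)(T_j)$. This gives
\[
T_1'\nabla a+T_3'(ab\otimes1-1\otimes ba)=0.
\]
The element $\rho=1\otimes a$ commutes with $\nabla a$, and $(ab\otimes1-1\otimes ba)\rho=\rho\nabla(ab)$. Also $\nabla(ab)=(1\otimes b)\nabla a+(a\otimes1)\nabla b$. Multiplying on the right by $\rho$, we obtain
\[
\big(T_1'\rho+T_3'\rho(1\otimes b)\big)\nabla a+T_3'\rho(a\otimes1)\nabla b=0.
\]
Both coefficients must vanish. Hence $T_3'=0$, and then $T_1'=0$. Thus $\vZ$ is non-degenerate.

It remains to compute the entropy. Call $y\in M$ \emph{admissible} if there is a constant $C_y$ such that
\[
|\beta_3(fy,g)-\beta_3(f,yg)|\le C_y\,t\Phi_t\,\|f\|\|g\|
\]
for all $t>0$ and $f,g\in M$. By \eqref{eq:error}, $Z_1$ and $Z_2$ are admissible. By telescoping, a product $yy'$ of admissible elements is admissible with constant $C_y\|y'\|+\|y\|C_{y'}$. Put $y=1-Z_1/25$, so that $\|y\|\le24/25$. Then $y^k$ is admissible with constant $kC_y(24/25)^{k-1}$. Summing the binomial series for $a=5(1-y)^{1/2}$ shows that $a$ is admissible. Hence $Z_3=aZ_2a$ is admissible.

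On the other hand, \eqref{eq:error} gives $|\beta_3(Z_3,1)-\beta_3(1,Z_3)-1|\le15t\Phi_t$. Therefore $1\le(15+C_{Z_3})\,t\Phi_t$ for all $t>0$, and $\chi^*(\vZ)=-\infty$ by \eqref{eq:finite}.
\end{proof}

\section{Other Results}\label{sec:other}

We close with two consequences of Section \ref{sec:small}. The first gives the case $m=1$ of \eqref{eq:conjecture} for every polynomial, under a hypothesis that lies between finite Fisher information and finite entropy.

\begin{corollary}
If $\int_0^1\sqrt{\Phi_t/t}\,dt<\infty$, then $\chi^*(P(\vX))>-\infty$ for every non-constant self-adjoint polynomial $P$.
\end{corollary}

\begin{proof}
The measure in \eqref{eq:energy} is at most $\omega(\epsilon)$. By \eqref{eq:omega}, this is integrable against $d\epsilon/\epsilon$ on $(0,1]$.
\end{proof}

The second improves the exponent $\frac1{2^d-1}$ obtained in \cite{BM2020} for Lipschitz conjugate variables.

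\begin{corollary}
If $\vX$ has Lipschitz conjugate variables and $P$ is self-adjoint of degree $d\geq1$, then $\omega(\epsilon)\le C\epsilon^{1/d}$ for a constant $C$ depending on $P$ and $\vX$. The exponent is optimal.
\end{corollary}

\begin{proof}
Take $M=W^*(\vX)$. Under this hypothesis, $D_j$ extends to a bounded operator on $L_2(M)$; see \cite[Section 2.4]{BM2020}. The forms $\beta_j(a,b)=\tau(D_j(a)b)$ then satisfy $\E_{i,j}=0$ and $|\beta_j(a,b)|\le K\|a\|_2\|b\|_2$ for some $K$. With these forms, the term $6\epsilon\sqrt{\theta\Phi_t}$ in the proof of Lemma \ref{lem:step} becomes $2K\epsilon\theta$, and the error term disappears. The conclusion of that lemma becomes $\|Qp'\|\le C_0K\epsilon/\theta$. Iterating as in Theorem \ref{thm:small} gives $1\le\epsilon(2^dC_0K/\theta)^d$, which is the stated bound. The $d$-th power of a semicircular variable shows that the exponent cannot be improved.
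\end{proof}

\begin{remark}
The conjecture in \cite[Section 2.4]{CS2016} also predicts that $\Delta_M(\vZ)$ never lies strictly between $m-1$ and $m$. Our results do not address that assertion. Of implication \eqref{eq:conjecture}, what remains open is the case $m=1$ near the finitely many points of $\Crit(P)$, where the constant in Proposition \ref{prop:sum} is no longer controlled.
\end{remark}

\end{document}
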